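# A short proof of the Feigin homomorphism for split ıquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ruan and Zhang constructed a homomorphism from the universal split ıquantum group to a quantum torus, for every valued quiver and every word. We give a short proof of their theorem in full generality. The values of the ıdivided powers at quantum integers satisfy a Pascal rule, and the ıSerre relations in the torus follow from this rule by a single induction. We also prove a converse: the commutation factors coming from valued quivers are the only ones for which the homomorphism exists.

## 1. The theorem

Let $\mathbb K=\mathbb Q(v)$. Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ic_{ij}=d_jc_{ji}$. Put $v_i=v^{d_i}$. When a vertex $i$ is fixed, we write
$$
q=v_i,\qquad [a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \{a\}=q^a+q^{-a},\qquad [n]!=[1][2]\cdots[n].
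$$

**The ıquantum group.** The universal split ıquantum group $\widetilde{\mathbf U}^\imath$ is the subalgebra of the Drinfeld double quantum group of $C$ generated by $B_i=F_i+E_i\widetilde K_i'$ and $\Bbbk_i=\widetilde K_i\widetilde K_i'$ for $i\in I$. As in [LRZ], the Cartan generators are not inverted.

To state its presentation, define $P_n\in\mathbb K[x,z]$ by
$$
P_0=1,\qquad P_1=x,\qquad P_n=(x^2-[n-1]^2z)\,P_{n-2}\quad(n\ge2).
$$
For an integer $p$, of which only the parity matters, put $f_p^{(0)}=1$ and, for $n\ge1$,
$$
f_p^{(n)}(x,z)=\frac1{[n]!}
\begin{cases}
P_n& \text{if $p+n$ is odd},\\
xP_{n-1}& \text{if $p+n$ is even}.
\end{cases}
\tag{1}
$$
The usual ıdivided powers are $B_{i,\bar p}^{(n)}=f_p^{(n)}(B_i,v_i\Bbbk_i)$.

The only result we quote is the standard Serre presentation, which is also the starting point of [LRZ].

**Presentation** ([LW, Theorem 4.2]; see also [CLW1, Theorem 3.1]). *Fix a parity $\bar p_i$ for each $i$. The algebra $\widetilde{\mathbf U}^\imath$ is generated by the $B_i$ and central elements $\Bbbk_i$, subject only to the ıSerre relations*
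$$
\sum_{n=0}^{1-c_{ij}}(-1)^nB_{i,\bar p_i}^{(n)}\,B_j\,B_{i,\bar p_i+\bar c_{ij}}^{(1-c_{ij}-n)}=0\qquad(i\ne j).
\tag{2}
$$

In [LW] the $\Bbbk_i$ are inverted. The remark at the end of Section 3 shows that this difference is harmless.

**The quantum torus.** Put $d_{ij}=\operatorname{lcm}(d_i,d_j)$. A valued quiver $Q$ associated with $C$ has no loops and has $r_{ij}\ge0$ arrows from $i$ to $j$, where
$$
(r_{ij}+r_{ji})\,d_{ij}=-d_ic_{ij}\qquad(i\neq j).
\tag{3}
$$
Oriented cycles, including 2-cycles, are allowed. The antisymmetrized Euler form of $Q$ is
$$
\omega_{ij}=\langle e_i,e_j\rangle_Q-\langle e_j,e_i\rangle_Q=(r_{ji}-r_{ij})\,d_{ij}.
$$
For a word $\mathbf i=(i_1,\dots,i_r)$ in $I$, the quantum torus $\mathcal T_{\mathbf i}(Q)$ is the $\mathbb K$-algebra generated by $x_1^{\pm1},\dots,x_r^{\pm1}$ with relations $x_lx_k=v^{\omega_{i_ki_l}}x_kx_l$. Put
$$
X_i=\sum_{k:\,i_k=i}x_k,\qquad Y_i=\sum_{k:\,i_k=i}x_k^{-1}.
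$$

**Theorem 1** (Lu–Ruan–Zhang [LRZ, Theorem 2.4]). *For every valued quiver $Q$ associated with $C$ and every word $\mathbf i$, there is an algebra homomorphism $\widetilde{\mathbf U}^\imath\to\mathcal T_{\mathbf i}(Q)$ given by*
$$
B_i\longmapsto X_i+Y_i,\qquad \Bbbk_i\longmapsto -v_i^{-1}(v_i-v_i^{-1})^2X_iY_i .
\tag{4}
$$

## 2. Previous work and what is new

Goff [G] found the map $B_i\mapsto x_i+x_i^{-1}$ for the $q$-Onsager algebra. The only earlier proof of the general theorem known to us is the original one [LRZ, §§3–6 and Appendix A]. It has four stages:

1. It expands the ıdivided powers in the torus.
2. It reduces (2), in four parity cases, to three families of double-sum $q$-binomial identities.
3. It proves these identities for quivers without 2-cycles.
4. It reaches general quivers by changing the Cartan matrix and applying the non-standard Serre–Lusztig relations of [CLW2].

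**The new contribution is the proof in Section 3.** It treats all Cartan integers, parities and orientations together. It uses no expansion formulas, no $q$-binomial identities and no Serre–Lusztig relations. Its only real calculation is the two-line verification of a Pascal rule. Section 4 adds a converse to Theorem 1, which is not in [LRZ].

Two ideas come from elsewhere. Encoding a relation that is linear in one generator by a commutative polynomial, and testing that polynomial on pairs of eigenvalues, is standard for tridiagonal pairs [T, BV]. The Pascal rule describes the action of the Askey–Wilson divided-difference operator, and its first case is the familiar lowering rule for a $q$-Taylor basis [IS]. Other reformulations of the ıSerre relations, through continuous $q$-Hermite polynomials [CKY] and through the adjoint action [C], are not used here.

## 3. Proof of Theorem 1

Fix $i$, and hence $q=v_i$. For $a\in\mathbb Z$ put
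$$
h_n(a)=f_a^{(n)}([a],1).
$$
The parity of the ıdivided power thus varies with the point at which it is evaluated. This is what allows both parities to be treated at once.

**Lemma 2** (Pascal rule). *For $n\ge1$ and $a\in\mathbb Z$,*
$$
h_n(a+1)-h_n(a-1)=\{a\}\,h_{n-1}(a).
$$

*Proof.* Since $[a]^2-[m]^2=[a+m][a-m]$, we have
$$
\pi_n(a):=P_n([a],1)=[a+n-1][a+n-3]\cdots[a-n+1]\qquad(n\text{ factors}).
$$
Hence $\pi_n(a\pm1)=[a\pm n]\,\pi_{n-1}(a)$. We now compute $[n]!\,\bigl(h_n(a+1)-h_n(a-1)\bigr)$ from (1).

If $a+n$ is even, or if $n=1$, it equals
$$
\bigl([a+n]-[a-n]\bigr)\,\pi_{n-1}(a)=\{a\}[n]\,\pi_{n-1}(a).
$$
Otherwise it equals
$$
\bigl([a+1][a+n-1]-[a-1][a-n+1]\bigr)\,\pi_{n-2}(a)=\{a\}[n][a]\,\pi_{n-2}(a),
$$
because on both sides the coefficient of $\pi_{n-2}(a)$ is $(\{2a+n\}-\{2a-n\})/(q-q^{-1})^2$.

In each case the result is $\{a\}\,[n]!\,h_{n-1}(a)$, again by (1). ∎

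For $N\geq 0$ and $a,b\in\mathbb Z$, put
$$
s_N(a,b)=\sum_{n=0}^N(-1)^nh_n(a)\,h_{N-n}(b).
$$

**Lemma 3.** *Let $e\in\mathbb Z$. If $N-|e|$ is positive and odd, then $s_N(a,a+e)=0$ for all $a\in\mathbb Z$.*

*Proof.* Reversing the order of summation gives
$$
s_N(b,a)=(-1)^Ns_N(a,b).
\tag{5}
$$
Lemma 2 and $h_0=1$ give, for $N\ge1$,
$$
s_N(a,b+1)=s_N(a,b-1)+\{b\}\,s_{N-1}(a,b).
\tag{6}
$$
By (5) we may assume $e\ge0$. We induct on $e$, for all $N$ and $a$ simultaneously.

If $e=0$, then $N$ is odd, and (5) gives $s_N(a,a)=0$.

If $e=1$, then $N\ge2$ is even. By (6), the case $e=0$, and (5),
$$
s_N(a,a+1)=s_N(a,a-1)=s_N(a-1,a).
$$
So $s_N(a,a+1)$ is independent of $a$, and we may take $a=0$. For $n\ge1$ the polynomial $f_0^{(n)}$ is divisible by $x$, so $h_n(0)=0$. Hence $s_N(0,1)=h_N(1)=\pi_N(1)/[N]!$. This vanishes because $\pi_N(1)$ contains the factor $[0]$.

If $e\ge2$, then (6) gives
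$$
s_N(a,a+e)=s_N(a,a+e-2)+\{a+e-1\}\,s_{N-1}(a,a+e-1),
$$
and both terms vanish by induction. ∎

*Proof of Theorem 1.* For all $i,j\in I$, including $i=j$, the torus relations give
$$
\begin{aligned}
X_jX_i&=v^{\omega_{ij}}X_iX_j,&\qquad X_jY_i&=v^{-\omega_{ij}}Y_iX_j,\\
Y_jX_i&=v^{-\omega_{ij}}X_iY_j,& Y_jY_i&=v^{\omega_{ij}}Y_iY_j.
\end{aligned}
\tag{7}
$$
In particular, $X_i$ commutes with $Y_i$, and $X_iY_i$ commutes with every $X_j$ and $Y_j$. It remains to check (2).

Fix $i\ne j$, and put $N=1-c_{ij}$, $p=p_i$ and $e=\omega_{ij}/d_i\in\mathbb Z$. By (3), the integer
$$
N-|e|=1+2\min(r_{ij},r_{ji})\,d_{ij}/d_i
$$
is positive and odd. Define polynomials in commuting variables by
$$
\begin{aligned}
S_{N,p}(x,y,z)&=\sum_{n=0}^N(-1)^nf_p^{(n)}(x,z)\,f_{p+N-1}^{(N-n)}(y,z),\\
H_e(X,Y)&=S_{N,p}\bigl(X+Y,\ q^eX+q^{-e}Y,\ -(q-q^{-1})^2XY\bigr).
\end{aligned}
$$
Substitute (4) into the left side of (2), and use (7) to move $X_j$ and $Y_j$ to the right. The result is
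$$
H_e(X_i,Y_i)\,X_j+H_{-e}(X_i,Y_i)\,Y_j.
\tag{8}
$$
It therefore suffices to show that $H_e=0$ whenever $N-|e|$ is positive and odd.

For an integer $a\equiv p\pmod2$, evaluate $H_e$ at
$$
X=\frac{q^a}{q-q^{-1}},\qquad Y=\frac{-q^{-a}}{q-q^{-1}}.
$$
The three arguments of $S_{N,p}$ become $[a]$, $[a+e]$ and $1$. Since $a+e\equiv p+N-1\pmod 2$, the value is $s_N(a,a+e)$, which is $0$ by Lemma 3.

The polynomial $H_e$ is homogeneous of degree $N$, because $f_p^{(n)}$ is homogeneous of degree $n$ when $\deg x=1$ and $\deg z=2$. It vanishes at infinitely many distinct ratios $X/Y=-q^{2a}$. Hence $H_e=0$. ∎

**Remark** (inverting the $\Bbbk_i$). One may equally start from the presentation in which the $\Bbbk_i$ are invertible. The proof used only (7). Let $A$ be the skew polynomial ring on symbols $X_i,Y_i$ with relations (7). It is a domain, so it embeds in its localization $A'$ at the central elements $X_iY_i$. The proof gives a homomorphism from the invertible version of $\widetilde{\mathbf U}^\imath$ to $A'$. Its composite with the natural map from $\widetilde{\mathbf U}^\imath$ has image in $A$, by (4). Finally, $A$ maps to $\mathcal T_{\mathbf i}(Q)$ for every word $\mathbf i$.

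## 4. A converse

This section is not needed for Theorem 1. We first note that the proof above determines the ıSerre polynomial completely. Products of the following kind are familiar from the theory of tridiagonal pairs [BV].

**Corollary 4.** *For $N\ge1$ and either parity $p$,*
$$
[N]!\;S_{N,p}\bigl(X+Y,\ y,\ -(q-q^{-1})^2XY\bigr)=\prod_{e\in\{N-1,\,N-3,\,\dots,\,1-N\}}\bigl(y-q^eX-q^{-e}Y\bigr).
$$

*Proof.* The left side is a monic polynomial of degree $N$ in $y$ over the domain $\mathbb K[X,Y]$. The argument that $H_e=0$ applies to every $N\geq1$ and each listed $e$. It supplies the $N$ distinct roots $q^eX+q^{-e}Y$. ∎

**Theorem 5.** *Let $\lambda_{ij}\in\mathbb K^\times$ satisfy $\lambda_{ii}=\lambda_{ij}\lambda_{ji}=1$. Let $\mathbf i$ be a word containing every letter of $I$, and let $\mathcal T$ be the quantum torus with relations $x_lx_k=\lambda_{i_ki_l}x_kx_l$. Then (4) defines a homomorphism $\widetilde{\mathbf U}^\imath\to\mathcal T$ if and only if there is a valued quiver associated with $C$ such that $\lambda_{ij}=v^{\omega_{ij}}$ for all $i,j$.*

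*Proof.* Sufficiency is Theorem 1. For necessity, fix $i\ne j$ and put $q=v_i$ and $N=1-c_{ij}$.

As in (8), the image of the left side of (2) is a sum of two terms. They have degrees $1$ and $-1$ in the variables $x_l$ with $i_l=j$, so each must vanish. By Corollary 4, the term of degree $1$ is
$$
\frac1{[N]!}\prod_{e\in\{N-1,\,N-3,\,\dots,\,1-N\}}\Bigl((\lambda_{ij}-q^e)X_i+(\lambda_{ij}^{-1}-q^{-e})Y_i\Bigr)\cdot X_j .
$$
The torus is a domain, $X_j\neq0$, and $X_i,Y_i$ are linearly independent. So $\lambda_{ij}=q^e$ for one of the listed $e$.

Put $m=-d_ic_{ij}=-d_jc_{ji}$. We have shown that $\lambda_{ij}=v^{m-2d_it}$ for some integer $t\ge0$. Exchanging $i$ and $j$ gives $\lambda_{ji}=v^{m-2d_jt'}$ for some integer $t'\ge0$. Since $\lambda_{ij}\lambda_{ji}=1$,
$$
d_it+d_jt'=m.
$$
Both $d_i$ and $d_j$ divide $m$, so each summand is divisible by $d_{ij}$. Put $r_{ij}=d_it/d_{ij}$ and $r_{ji}=d_jt'/d_{ij}$. Then (3) holds, and $\lambda_{ij}=v^{(r_{ji}-r_{ij})d_{ij}}=v^{\omega_{ij}}$. Doing this for every pair $\{i,j\}$ defines the quiver. ∎
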